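\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{question}{Question}
\newtheorem{claim}{Claim}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\PMF}{\mathcal{PMF}}
\newcommand{\ext}{\operatorname{Ext}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Th}{\mu_{Th}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\title[Herglotz formula]{Herglotz formula and Green formula on Teichm\"uller space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every positive pluriharmonic function on Teichm\"uller space is the Poisson integral of a measure on the space of projective measured foliations, the kernel being a power of the ratio of extremal lengths. This answers a question of Miyachi. More generally, we prove a Green formula for every plurisubharmonic function whose positive part has bounded means on Teichm\"uller spheres. We characterize the boundary measures of pluriharmonic functions, and show that they can charge non-filling foliations.
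\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In \cite{M1}, Miyachi proved a Poisson integral formula for pluriharmonic functions on Teichm\"uller space which extend continuously to the Bers compactification. He later extended it to bounded pluriharmonic functions \cite{M3}, and asked whether a formula of Herglotz type holds for positive ones \cite{M4}. We answer this question, and extend the formula to all plurisubharmonic functions which have a boundary measure.

\subsection{Classical Herglotz formula and a dictionary}\label{ss:classical}
Let $V\not\equiv-\infty$ be subharmonic on the unit disk $\mathbb D$, and suppose that $V^+=\max\{V,0\}$ has bounded means on the circles $|z|=r$. Then $V(re^{i\theta})d\theta/2\pi$ converges weakly to a finite signed measure $\nu$ as $r\to1$, and $V$ is the Poisson integral of $\nu$ minus a Green potential. The radial limit of $V$ is almost everywhere the density of the absolutely continuous part of $\nu$ (cf.\ \cite[Chapter IV]{Ts}). For positive harmonic functions, this representation is Herglotz's formula. We carry these statements over to Teichm\"uller space by Table \ref{table}, which continues the dictionary of \cite{M1}.

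\begin{table}[h]
\begin{tabular}{|c|c|}\hline
Unit disk & Teichm\"uller space\\ \hline\hline
Subharmonic function & Plurisubharmonic function\\ \hline
Mean on a circle & Mean on a Teichm\"uller sphere\\ \hline
Poisson kernel & Power of the ratio of extremal lengths\\ \hline
Herglotz measure & Positive balanced measure on $\PMF$\\ \hline
\end{tabular}
\caption{A dictionary}\label{table}
\end{table}

\subsection{Results}
Let $\T=\T_{g,m}$ be the Teichm\"uller space of type $(g,m)$. We assume $\xi=3g-3+m\ge2$, since $\T$ is a disk when $\xi=1$. Fix $x_0\in\T$. Let $\mu_x$ be the Thurston probability measure on $\PMF$ associated with $x\in\T$, and let $R_{F,x}$ be the Teichm\"uller ray from $x$ with vertical foliation $F$. For \emph{every} $[F]\in\PMF$ and every finite signed Borel measure $\nu$ on $\PMF$, set
\[
\mathbb P(x_0,x,F)=\left(\frac{\ext_{x_0}(F)}{\ext_x(F)}\right)^{\xi},\qquad
P[\nu](x)=\int_{\PMF}\mathbb P(x_0,x,F)\,d\nu([F]).
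\]

\begin{theorem}[Herglotz formula]\label{thm:H}
Every positive pluriharmonic function on $\T$ is equal to $P[\nu]$ for a finite positive Borel measure $\nu$ on $\PMF$.
\end{theorem}

Theorem \ref{thm:H} is a special case of a formula for plurisubharmonic (PSH) functions, which we always assume to be $\not\equiv-\infty$. Put
\[
M_{x,t}(V)=\int_{\PMF}V(R_{F,x}(t))\,d\mu_x([F]),\qquad g_x=\frac1{2\pi}\log\tanh d_T(x,\cdot\,).
\]
A PSH function $V$ has \emph{bounded means} if $\sup_tM_{x,t}(V^+)<\infty$ for some $x$. Positive pluriharmonic functions and PSH functions bounded from above are examples.

\begin{theorem}[Green formula]\label{thm:G}
Let $V$ be a PSH function on $\T$ with bounded means. There is a finite signed Borel measure $\nu_V$ on $\PMF$ such that, for every $x\in\T$,
\begin{equation}\label{eq:limit}
V(R_{F,x}(t))\,d\mu_x([F])\longrightarrow\mathbb P(x_0,x,F)\,d\nu_V([F])
\end{equation}
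weakly as $t\to\infty$, and
\begin{equation}\label{eq:green}
V(x)=P[\nu_V](x)-\int_\T|g_x|\,dd^cV\wedge(dd^cg_x)^{\xi-1}.
\end{equation}
Conversely, a PSH function for which the left-hand side of \eqref{eq:limit} converges weakly for one $x$ has bounded means.
\end{theorem}

We call $\nu_V$ the \emph{boundary measure} of $V$. Let $\mathbf P_x$ be the complex projective space of quadratic differentials on $x$. Let $\Pi_x\colon\PMF\to\mathbf P_x$ send $[F]$ to the line through the Hubbard--Masur differential $q_{F,x}$. A finite signed measure $\nu$ on $\PMF$ is \emph{balanced} if, for every $x$, the image of $\mathbb P(x_0,x,\cdot)\nu$ under $\Pi_x$ is a constant multiple of $\bar\mu_x=(\Pi_x)_*\mu_x$.

\begin{theorem}[Boundary correspondence]\label{thm:B}
The Poisson integral is a bijection from the balanced measures onto the pluriharmonic functions with bounded means. Its inverse is $u\mapsto\nu_u$. Moreover, $u\ge0$ if and only if $\nu_u\ge0$, and
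\[
\sup_tM_{x,t}(|u|)=P[|\nu_u|](x)\qquad(x\in\T).
\]
\end{theorem}

Thus the representing measure is unique among balanced measures. We do not prove that $P$ is injective on all measures (cf.\ \S\ref{sec:Q}).

\begin{theorem}[Structure of boundary measures]\label{thm:S}
Let $V$ be a PSH function with bounded means.
\begin{enumerate}
\item Let $V^*$ be the density of the absolutely continuous part of $\nu_V$ with respect to $\mu_{x_0}$. For each $x$, we have $V(R_{F,x}(t))\to V^*([F])$ for almost every $[F]$.
\item The measure $|\nu_V|$ vanishes on Borel sets of zero $(2\xi-2)$-dimensional Hausdorff measure in the piecewise linear sphere $\PMF$.
\item There are a positive pluriharmonic function $u$ and an essential simple closed curve $\gamma$ such that $\nu_u(\{[F]\mid i(F,\gamma)=0\})>0$.
\end{enumerate}
\end{theorem}

The set in (3) has dimension $2\xi-2$, so the exponent in (2) is sharp. This set contains no filling foliation. In \cite{M1,M3} the kernel is given by extremal lengths only at uniquely ergodic points, and (3) shows that boundary measures need it on a larger set.

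\subsection{Applications}
If $V$ is bounded, then \eqref{eq:limit} shows that $\nu_V$ is absolutely continuous. Hence Theorems \ref{thm:G} and \ref{thm:S} contain the Poisson and Green formulas of \cite[Theorems 1.1 and 13.1]{M1} and the Poisson formula of \cite{M3}.

For a positive pluriharmonic function $u$, we obtain $u\ge P[u^*\mu_{x_0}]$. Equality holds at one point, and then everywhere, exactly when $\nu_u$ is absolutely continuous. By Theorem \ref{thm:S}(3), the formula with radial limits fails in general.

If $f\not\equiv0$ is holomorphic and $\log|f|$ has bounded means, then \eqref{eq:green} and the Poincar\'e--Lelong equation give the \emph{Poisson--Jensen formula}
\[
\log|f(x)|=P[\nu_{\log|f|}](x)-2\pi\int_{\operatorname{div}f}|g_x|\,(dd^cg_x)^{\xi-1}.
\]

\subsection{History and method}
The kernel, and the identification of $\mu_x$ with Demailly's pluriharmonic measure, are due to Miyachi \cite{M1}. In \cite{M2,M3} he restricted bounded functions to the Teichm\"uller disks through $x$, using Dumas' theorem that $\mu_x$ is invariant under rotation \cite{Du}. We use the same slicing, which is also familiar from the polydisk \cite{Ru}. It produces one boundary measure for each $x$. The problem is to show that these measures are related by the kernel.

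For bounded functions it is enough to compare radial limits at uniquely ergodic foliations. Singular measures require another argument. We observe that period coordinates define holomorphic maps from wedges into $\T$, whose common edge is $\MF$. Boundary values on a wedge do not depend on the direction of approach, a principle which is classical for holomorphic functions \cite[Theorem 3.1.15]{Ho1}. We prove a version for PSH functions which allows directions in the faces of the wedge. This lets us pass from one wedge to the next across differentials with multiple zeros.

\subsection{About this paper}
In \S\ref{sec:T} we recall facts from Teichm\"uller theory, and in \S\ref{sec:C} we prove two lemmas on PSH functions. We study means on spheres in \S\ref{sec:M} and construct the wedges in \S\ref{sec:W}. Theorems \ref{thm:H} and \ref{thm:G} are proved in \S\ref{sec:G}, Theorem \ref{thm:B} in \S\ref{sec:B}, and the proof of Theorem \ref{thm:S} is completed in \S\ref{sec:S}. Weak convergence always refers to continuous test functions with compact support.

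\section{Teichm\"uller theory}\label{sec:T}
\subsection{Transverse pairs}
Let $\pi\colon\Q\to\T$ be the bundle of nonzero integrable holomorphic quadratic differentials, with fibers $\Q_x$. Let $v(q)$ and $h(q)$ be the foliations with transverse measures $|\re\sqrt q|$ and $|\im\sqrt q|$. Two foliations are \emph{transverse} if no nonzero foliation has zero intersection number with both.

By \cite{HM,GM}, the map $(\pi,v)$ is a homeomorphism from $\Q$ onto $\T\times(\MF\setminus\{0\})$, and $(v,h)$ is a homeomorphism onto the open set of transverse pairs. We denote their inverses by $q_{F,x}$ and $q(F,H)$, and set $X(F,H)=\pi(q(F,H))$. In particular, the foliations transverse to a given $F\ne0$ form a set homeomorphic to $\T$. For $c>0$ and $t\ge0$,
\begin{equation}\label{eq:ray}
X(F,H)=X(H,F)=X(cF,cH),\qquad X(F,e^{-2t}H)=R_{F,X(F,H)}(t).
\end{equation}

\subsection{Period coordinates}
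A differential is \emph{generic} if its zeros are simple and it has simple poles at all punctures. Let $\Q^{gen}$ be the set of generic differentials. We use the following standard facts (cf.\ \cite{HM,Ma,Ve} and \cite[\S8, \S10]{M1}).
\begin{enumerate}
\item[(P1)] The periods $a+ib\in\C^{2\xi}$ of $\sqrt q$ on the anti-invariant homology of its double cover are holomorphic local coordinates on $\Q^{gen}$. The map $\pi$ is holomorphic, and $\mathrm{GL}_2^+(\R)$ acts linearly on $(a,b)$.
\item[(P2)] Locally, $a$ is a piecewise linear chart for $v(q)\in\MF$, and $b$ is one for $h(q)$. In these charts the Thurston measure $\Th$ is a fixed multiple of Lebesgue measure. We scale the periods so that the multiple is one.
\item[(P3)] The tangent space to $\Q_x$ at a generic $q$ consists of the classes of anti-invariant holomorphic $1$-forms. Hence $a$ is a real-analytic local coordinate on $\Q_x\cap\Q^{gen}$.
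\item[(P4)] On every stratum of $\Q$, the map $v$ is piecewise linear in period coordinates.
\end{enumerate}
A foliation $H$ is \emph{essentially complete} if the differentials with horizontal foliation $H$ are generic and have no horizontal saddle connection. Such foliations are dense in $\MF$.

Let $Z_x\subset\PMF$ be the closed set of $[F]$ for which $q_{F,x}$ is not generic. We also write $Z_x$ for its cone in $\MF$. It is a union of fibers of $\Pi_x$. By (P4), $Z_x\subset\PMF$ is a countable union of Lipschitz images of manifolds of dimension at most $2\xi-3$. In particular $\mu_x(Z_x)=0$. By density of essentially complete foliations, each $F\ne0$ lies outside $Z_x$ for some $x$.

\subsection{Thurston measure}
A signed Radon measure $\tilde\nu$ on $\MF\setminus\{0\}$ is \emph{homogeneous} if $\tilde\nu(cE)=c^{2\xi}\tilde\nu(E)$ for $c>0$. Its \emph{cone measure} at $x$ is
\[
\tilde\nu_x(E)=\tilde\nu(\{F\mid[F]\in E,\ \ext_x(F)\le1\})\qquad(E\subset\PMF).
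\]
Every finite signed measure on $\PMF$ is the cone measure at $x$ of exactly one homogeneous measure, and
\begin{equation}\label{eq:cone}
d\tilde\nu_x=\mathbb P(x_0,x,\cdot)\,d\tilde\nu_{x_0}.
\end{equation}
The volume of $\{\ext_x\le1\}$ is independent of $x$ (\cite{Du}, \cite[Corollary 15.2]{M1}). We normalize $\Th$ so that its cone measures are the $\mu_x$.

Viewed on $\Q_x$, the measure $\Th$ is invariant under $q\mapsto e^{i\theta}q$ (\cite[Corollary 5.9]{Du}, \cite[\S3]{M2}). The Teichm\"uller disk $\phi_q\colon\mathbb D\to\T$ of $q\in\Q_x$ satisfies
\[
\phi_q(e^{i\theta}\tanh t)=R_{v(e^{-i\theta}q),x}(t).
\]
This identifies the fiber of $\Pi_x$ over $[q]$ with $\partial\mathbb D$. By the invariance, $\mu_x$ is the integral against $\bar\mu_x$ of the measures $d\theta/2\pi$ on the fibers.

\subsection{The Monge--Amp\`ere measure of extremal length}
For $H\ne0$, the function $x\mapsto\ext_x(H)$ is continuous and PSH, and
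\begin{equation}\label{eq:MA}
(dd^c\ext_\bullet(H))^\xi=c_0\,X(\cdot,H)_*\Th
\end{equation}
with $c_0>0$ independent of $H$. For essentially complete $H$, this is the computation in \cite[\S10.3]{M1} combined with (P2). The general case follows by density, since $\ext_\bullet(H)$ depends continuously on $H$ for locally uniform convergence, and so both sides are weakly continuous in $H$.

\section{Complex analysis}\label{sec:C}
\subsection{Demailly's measures}
We realize $\T$ as a Bers slice, a bounded hyperconvex domain, and put $dd^c=2i\partial\bar\partial$. To a continuous negative PSH exhaustion $\psi$, Demailly \cite{De1} associates measures $\mu_{\psi,r}$ on the level sets $\{\psi=r\}$. Where $\psi$ is smooth and $d\psi\ne0$, they are the restrictions of $d^c\psi\wedge(dd^c\psi)^{\xi-1}$.

By Krushkal's theorem \cite{Kr}, $g_x$ is the pluricomplex Green function, normalized so that $(dd^cg_x)^\xi=\delta_x$. Hence $\mu_{g_x,r}$ is a probability measure. Every PSH function $V$ is integrable for it, and the Lelong--Jensen formula reads
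\begin{equation}\label{eq:LJ}
V(x)=\int V\,d\mu_{g_x,r}-\int_{\{g_x<r\}}(r-g_x)\,dd^cV\wedge(dd^cg_x)^{\xi-1}.
\end{equation}
We also use a comparison theorem of Poletsky and Stessin \cite[Corollary 3.2]{PS}. If two such exhaustions satisfy $c\psi_2\le\psi_1$ outside a compact set, then
\begin{equation}\label{eq:PS}
\lim_{r\to0}\int V\,d\mu_{\psi_1,r}\le c^\xi\lim_{r\to0}\int V\,d\mu_{\psi_2,r}\qquad\text{for all PSH }V\ge0.
\end{equation}

\subsection{Two lemmas}
The first lemma is a known type of convergence theorem. We include the step needed for unbounded $V$.

\begin{lemma}\label{lem:BT}
Let $\psi_j\to\psi$ be a locally uniformly convergent sequence of continuous PSH functions on a domain in $\C^N$, and let $V$ be PSH. Then $V$ is locally integrable for $(dd^c\psi)^N$, and $V(dd^c\psi_j)^N\to V(dd^c\psi)^N$ weakly.
\end{lemma}

\begin{proof}
Integrability follows from the Chern--Levine--Nirenberg inequality \cite[Chapter III, \S3]{De2}. For locally bounded $V$, the convergence follows from quasi-continuity \cite{BT}.

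Consider a relatively compact ball $B=\{|z|<r\}$. Subtract a constant from $\psi_j$ and $\psi$, and take the maximum with a large multiple of $|z|^2-r^2$. Without changing the measures on a given smaller ball, we may thus assume that $\psi_j=\psi$ outside a fixed compact subset of $B$. Integration by parts gives
\[
\int_BV\bigl((dd^c\psi_j)^N-(dd^c\psi)^N\bigr)=\sum_{l=0}^{N-1}\int_B(\psi_j-\psi)\,dd^cV\wedge(dd^c\psi_j)^l\wedge(dd^c\psi)^{N-1-l}.
\]
This tends to zero by the same inequality. Apply this to $V$ and to $V_k=\max\{V,-k\}$. We find that $\int_B(V_k-V)(dd^c\psi_j)^N$ converges to $\int_B(V_k-V)(dd^c\psi)^N$, which is small for large $k$. The assertion for $V$ now follows from that for $V_k$.
\end{proof}

Let $A\subset\R^d$ be open. Let $\Gamma\subset\R^d$ be a closed convex cone which has interior points and contains no line, and put $\Gamma_\rho=\{b\in\Gamma\mid0<|b|<\rho\}$. Let $\Psi\colon A+i\Gamma_\rho\to\T$ be continuous, and holomorphic in the interior. For a PSH function $V$, write $W_b(a)=V(\Psi(a+ib))$.

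\begin{lemma}[Boundary values on a wedge]\label{lem:wedge}
Suppose that
\begin{enumerate}
\item[(i)] $W_b\le C|b|^{-p}$ for some $C,p>0$;
\item[(ii)] $W_b\in L^1_{loc}(A)$, and $W_b\,da$ and $W_b^+da$ are weakly continuous in $b\in\Gamma_\rho$;
\item[(iii)] $W^+_{b_j}$ is bounded in $L^1_{loc}(A)$ for some sequence $b_j\to0$ in $\Gamma_\rho$.
\end{enumerate}
Then, as $b\to0$ in $\Gamma_\rho$, the functions $W_b$ stay bounded in $L^1_{loc}(A)$ and $W_b\,da$ converges weakly.
\end{lemma}

\begin{proof}
Fix $0\le\varphi\in C_c(A)$, a small $\eta>0$, and an integer $k>p+1$. Let $D$ be the domain which $w\mapsto((\eta+w)/(\eta-w))^k$ maps conformally onto the upper half-plane, bounded by $[-\eta,\eta]$ and a circular arc in $\{\im w\ge0\}$. Let $\omega_\delta$ be its harmonic measure at $i\delta$. This explicit map shows that, as $\delta\to0$, the measure $\omega_\delta$ tends to the Dirac mass at $0$, and the integral of $(\im w)^{-p}d\omega_\delta$ over the arc is $O(\delta)$.

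Take small $b,b'\in\Gamma_\rho$, and write $b=\delta e$ with $|e|=1$. The maps $w\mapsto\Psi(a+ib'+we)$ are holomorphic on $D$, being limits of such maps with $b'$ in the interior of $\Gamma$. Therefore
\[
\Phi(w)=\int\varphi(a)\,V(\Psi(a+ib'+we))\,da
\]
is subharmonic on $D$ and upper semicontinuous on $\overline D$. Since $\Gamma$ contains no line, $|b'+se|\ge cs$ for $s\ge0$, with $c>0$ depending only on $\Gamma$. So (i) gives $\Phi(w)\le C'(\im w)^{-p}$ on the arc. The inequality $\Phi(i\delta)\le\int\Phi\,d\omega_\delta$ becomes
\begin{equation}\label{eq:key}
\int\varphi\,W_{b'+b}\,da\le\int\varphi_b\,W_{b'}\,da+C''|b|,\qquad
\varphi_b(a)=\int_{-\eta}^\eta\varphi(a-se)\,d\omega_\delta(s),
\end{equation}
with $C''$ independent of $b$ and $b'$. The functions $\varphi_b\ge0$ are supported in a fixed compact subset of $A$. They are positive wherever $\varphi$ is, and they converge uniformly to $\varphi$ as $b\to0$.

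Apply \eqref{eq:key} to $V^+$ with $b'=b_j$, and let $j\to\infty$. By (ii) and (iii), $\int\varphi W_b^+da$ is bounded for small $b$. Thus $W_b^+$ is bounded in $L^1_{loc}$ as $b\to0$. Next, fix $b$ in \eqref{eq:key} and let $b'\to0$. The left-hand side has a finite limit, so $\int\varphi_bW_{b'}da$ is bounded from below. Hence $W_{b'}$ is bounded in $L^1_{loc}$.

Finally, let $\lambda$ be a weak limit of $W_{b'}da$ along a sequence $b'\to0$. From \eqref{eq:key},
\[
\int\varphi W_b\,da\le\int\varphi_b\,d\lambda+C''|b|,\qquad\text{and so}\qquad
\limsup_{b\to0}\int\varphi W_b\,da\le\int\varphi\,d\lambda .
\]
Thus any two such limits satisfy $\lambda'\le\lambda$. By symmetry they are equal.
\end{proof}

\section{Means on Teichm\"uller spheres}\label{sec:M}
\subsection{Demailly's measures on spheres}
We first deduce from \cite{M1} a description of $\mu_{g_x,r}$ at finite radius.

\begin{proposition}\label{prop:sphere}
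If $2\pi r=\log\tanh t$, then $\mu_{g_x,r}$ is the image of $\mu_x$ under $[F]\mapsto R_{F,x}(t)$.
\end{proposition}

\begin{proof}
By Teichm\"uller's theorem, $E([F],t)=R_{F,x}(t)$ is a homeomorphism from $\PMF\times(0,\infty)$ onto $\T\setminus\{x\}$. It is real-analytic off $Z_x\times(0,\infty)$ by (P1), (P3) and \eqref{eq:ray}.

\begin{claim}
The map $E$ is a local diffeomorphism off $Z_x\times(0,\infty)$.
\end{claim}

Let $q\in\Q_x$ be generic, and put $\epsilon=e^{-2t}$ and $q'=q(v(q),\epsilon h(q))$. Suppose that a tangent vector to $\Q_x$ at $q$, given by a holomorphic form $\vartheta$, is annihilated by the differential of $E(\cdot,t)$. Then $[\re\vartheta]+i\epsilon[\im\vartheta]$ is the class of a holomorphic form $\vartheta'$ on the double cover of $q'$. The bilinear relations give $\|\re\vartheta'\|^2=\epsilon\|\re\vartheta\|^2$.

Write $\re\vartheta'=f_1\,ds_1+f_2\,ds_2$, where $\sqrt q=ds_1+i\,ds_2$. Since harmonic forms minimize the norm in their class,
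\[
\int(f_1^2+\epsilon^{-2}f_2^2)\,ds_1ds_2=\epsilon^{-1}\|\re\vartheta'\|^2=\|\re\vartheta\|^2\le\int(f_1^2+f_2^2)\,ds_1ds_2 .
\]
Hence $f_2=0$. The meromorphic function $\vartheta'/\sqrt{q'}$ is then real, so it is constant, and $\vartheta$ is a real multiple of $\sqrt q$. Thus $E(\cdot,t)$ is an immersion. The vector $\partial_tE$ is not tangent to its image, because $d_T(E([F],t+s),E([F'],t))\ge|s|$ for all $F'$. The claim follows.

On the image of this open set, $g_x$ is therefore smooth. It is harmonic along the Teichm\"uller disks through $x$. Since $dd^cg_x\ge0$, the radial field $\partial_t$ lies in the kernel of $dd^cg_x$. We also have $d^cg_x(\partial_t)=0$. So the closed form $d^cg_x\wedge(dd^cg_x)^{\xi-1}$ is invariant under the radial flow. Let $\kappa_t$ be the radial projection of $\mu_{g_x,r}$ to $\PMF$. We have shown that the restriction of $\kappa_t$ to $\PMF\setminus Z_x$ is independent of $t$.

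By \cite[Theorem 13.2]{M1}, the measures $\mu_{g_x,r}$ converge weakly on the Bers compactification to the image of $\mu_x$ under $[G]\mapsto\varphi_G$. Here $G$ is uniquely ergodic, and $\varphi_G$ is the boundary group with ending lamination $G$.

The radial projection extends continuously to these points. Indeed, suppose that $R_{F_j,x}(t_j)\to\varphi_G$, $\ext_x(F_j)=1$ and $F_j\to F$. The extremal length of $F_j$ at $R_{F_j,x}(t_j)$ is $e^{-2t_j}\to0$. By continuity of the length function for Kleinian surface groups, $F$ has length zero in $\varphi_G$, as in \cite[Proposition 5.1]{M1}. Hence $[F]=[G]$.

It follows that $\kappa_t\to\mu_x$ weakly. So $\kappa_t=\mu_x$ on the open set $\PMF\setminus Z_x$ for every $t$. Both are probability measures and $\mu_x(Z_x)=0$, so they are equal.
\end{proof}

\begin{corollary}\label{cor:growth}
For every PSH function $V$, the mean $M_{x,t}(V)$ is finite and nondecreasing in $t>0$. If $V$ has bounded means, then $\sup_tM_{x,t}(V^+)<\infty$ for every $x$, and $V(x)\le Ce^{2\xi d_T(x_0,x)}$.
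\end{corollary}

\begin{proof}
The first assertion follows from Proposition \ref{prop:sphere} and the Lelong--Jensen formula. For any $c>e^{2d_T(x,y)}$, we have $cg_y\le g_x$ outside a compact set. By \eqref{eq:LJ} and \eqref{eq:PS},
\[
V(x)\le\sup_tM_{x,t}(V^+)\le e^{2\xi d_T(x,y)}\sup_tM_{y,t}(V^+).\qedhere
\]
\end{proof}

\subsection{Slices}\label{ss:slices}
From now on until the end of \S\ref{sec:G}, $V$ is a PSH function with bounded means. Fix $x$, and let $m_{q,t}(V)$ be the mean of $V\circ\phi_q$ on the circle of radius $\tanh t$. For $t\ge1$,
\[
m_{q,t}(|V|)\le2\sup_sm_{q,s}(V^+)-m_{q,1}(V).
\]
The right-hand side is $\bar\mu_x$-integrable, by Corollary \ref{cor:growth} and monotone convergence. Hence \S\ref{ss:classical} applies to $V\circ\phi_q$ for almost every $[q]$. It gives a measure $\nu_q$ on the fiber $\Pi_x^{-1}([q])$. By dominated convergence,
\begin{equation}\label{eq:slices}
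V(R_{F,x}(t))\,d\mu_x([F])\longrightarrow\nu^x:=\int_{\mathbf P_x}\nu_q\,d\bar\mu_x([q])
\end{equation}
weakly. The fibers are disjoint, so $|\nu^x|=\int|\nu_q|\,d\bar\mu_x$. In particular,
\begin{equation}\label{eq:null}
|\nu^x|(\Pi_x^{-1}(N))=0\quad\text{whenever}\quad\bar\mu_x(N)=0 .
\end{equation}
Let $\tilde\nu^x$ be the homogeneous measure whose cone measure at $x$ is $\nu^x$. It is the weak limit of $V(R_{F,x}(t))\,d\Th(F)$ on $\MF\setminus\{0\}$. We shall show that $\tilde\nu^x$ is independent of $x$.

\section{Wedges in Teichm\"uller space}\label{sec:W}
\subsection{Definition}
A \emph{wedge at} $F_0\in\MF\setminus\{0\}$ consists of the following data:
\begin{itemize}
\item the inverse $A\ni a\mapsto F_a$ of a chart around $F_0$ as in (P2);
\item a closed convex cone $\Gamma\subset\R^{2\xi}$ which has interior points and contains no line;
\item a continuous, positively homogeneous map $\Gamma\ni b\mapsto H_b\in\MF$.
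\end{itemize}
We require that $F_a$ and $H_b$ be transverse for $b\ne0$, and that
\[
\Psi(a+ib)=X(F_a,H_b)
\]
be holomorphic on $A+i\operatorname{int}\Gamma$. We say that the wedge \emph{contains} the foliations $H_b$. We shrink $A$ freely.

\begin{lemma}\label{lem:hyp}
After shrinking $A$, every wedge satisfies (i) and (ii) of Lemma \ref{lem:wedge} with $\rho=1$.
\end{lemma}

\begin{proof}
By \eqref{eq:ray}, the point $\Psi(a+ib)$ is at distance $\frac12\log(1/|b|)$ from $\Psi(a+ib/|b|)$, which stays in a compact set. So Corollary \ref{cor:growth} gives (i) with $p=\xi$.

Let $\varphi$ be continuous, with compact support in the image of $A$. For $H=H_b$, equation \eqref{eq:MA} gives
\[
c_0\int\varphi(F)V(X(F,H))\,d\Th(F)=\int_\T\varphi(h(q_{H,y}))\,V(y)\,(dd^c\ext_y(H))^\xi .
\]
As $b$ varies, the test functions $y\mapsto\varphi(h(q_{H,y}))$ vary continuously in the uniform norm, with supports in a locally fixed compact set. Lemma \ref{lem:BT}, applied to $V$ and $V^+$, gives (ii).
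\end{proof}

\subsection{Existence}
If $q(F_0,H_0)$ is generic with periods $a_0+ib_0$, then (P1) and (P2) give a wedge at $F_0$. Its cone $\Gamma$ is spanned by a small closed ball around $b_0$. We call it a \emph{period wedge}. The next proposition treats arbitrary pairs, using the rectangle decompositions of \cite{Ma,PH}.

\begin{proposition}\label{prop:exist}
Let $H_0$ be transverse to $F_0$, and let $H_j\to H_0$ be essentially complete. For some $j\ge1$, there is a wedge at $F_0$ which contains both $H_0$ and $H_j$.
\end{proposition}

\begin{proof}
For large $j$, the differential $q_j=q(F_0,H_j)$ is defined, and $q_j\to q_0=q(F_0,H_0)$. We call the zeros and punctures singular points.

On the surface of $q_0$, choose a finite union $I_0$ of disjoint closed vertical segments which avoid the singular points. Choose it so that every horizontal path of length $1$, however it continues at singular points, crosses the interior of $I_0$. For large $j$, let $I_j$ be a system of vertical segments of $q_j$ converging to $I_0$. Limits of horizontal segments of $q_j$ are horizontal paths of $q_0$. Hence $I_j$ meets every horizontal segment of $q_j$ of length $2$ when $j$ is large.

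From each singular point and each endpoint of $I_j$, draw all horizontal segments up to their first meeting with $I_j$. There are no horizontal saddle connections. After a slight move of the endpoints of $I_j$, these segments therefore end at distinct interior points of $I_j$. Together with $I_j$, they divide the surface into rectangles.

This cell complex has a bounded number of edges, and their lengths are bounded from above. The lengths of its \emph{horizontal} edges are also bounded from below. Indeed, the components of $I_j$ have disjoint rectangular neighborhoods of a definite width without singular points.

Only finitely many combinatorial types occur. For each type, a fixed filling system of curves in the complex has bounded flat length, so only finitely many markings occur. After passing to a subsequence, all $q_j$ carry the same marked complex.

Consider the assignments $\mathbf w$ of positive lengths to its horizontal edges such that the two horizontal sides of each rectangle have equal length. They form a convex cone $\mathcal W$, open in its linear span. Define the cone $\mathcal H$ of assignments $\mathbf h$ to the vertical edges in the same way. Each pair $(\mathbf w,\mathbf h)\in\mathcal W\times\mathcal H$ defines a generic differential $q[\mathbf w,\mathbf h]$, with the following properties.
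\begin{itemize}
\item Its vertical foliation $F[\mathbf w]$ depends only on $\mathbf w$, and its horizontal foliation $H[\mathbf h]$ only on $\mathbf h$.
\item Its periods are $\alpha(\mathbf w)+i\beta(\mathbf h)$, with $\alpha$ and $\beta$ linear. These maps are onto $\R^{2\xi}$, because every small deformation of $q_j$ carries the same complex.
\item The heights of the rectangles are weights for $H[\mathbf h]$ on a train track, possibly with bigons. So $H[\mathbf h]$ extends continuously and homogeneously to $\overline{\mathcal H}$ (cf.\ \cite{PH}).
\end{itemize}

Write $q_j=q[\mathbf w_j,\mathbf h_j]$. By the bounds on the lengths, we may assume that $\mathbf w_j\to\mathbf w_0\in\mathcal W$ and $\mathbf h_j\to\mathbf h_0\in\overline{\mathcal H}$. Then $F[\mathbf w_0]=F_0$ and $H[\mathbf h_0]=H_0$. Now fix $j$.

Choose an affine right inverse $a\mapsto\mathbf w(a)$ of $\alpha$ passing through $\mathbf w_0$. Set $F_a=F[\mathbf w(a)]$ for $a$ near $\alpha(\mathbf w_0)$. This is the inverse of the chart (P2) at $q[\mathbf w_0,\mathbf h_j]$.

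The foliation $H[\mathbf h]$ depends only on $\beta(\mathbf h)$. On $\mathcal H$ this follows from (P2), since the fibers of $\beta$ are convex. On $\overline{\mathcal H}$ it follows by continuity, on adding small multiples of $\mathbf h_j$. Let $B$ be the convex hull of $\mathbf h_0$ and a small closed ball around $\mathbf h_j$ in $\mathcal H$. Since $H[\mathbf h]\ne0$ on $B$, the compact convex set $\beta(B)$ does not contain $0$. The cone $\Gamma$ over it is closed, contains no line, and has interior points. The formula $H_{\beta(\mathbf h)}=H[\mathbf h]$ defines a continuous homogeneous map on $\Gamma$.

For $\mathbf h\in B\setminus\{\mathbf h_0\}\subset\mathcal H$, the pair $(F_a,H[\mathbf h])$ is realized by $q[\mathbf w(a),\mathbf h]$, so it is transverse. The pair $(F_a,H_0)$ is transverse because transversality is an open condition. Finally, every $b\in\operatorname{int}\Gamma$ lies in $\beta(\mathcal H)$. For such $b$, the differential $q(F_a,H_b)$ is generic with periods $a+ib$. Hence $\Psi$ is holomorphic there, by (P1).
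\end{proof}

\section{The Green formula}\label{sec:G}
\subsection{Generic directions}
\begin{proposition}\label{prop:generic}
Suppose that $q_{F_0,x}$ is generic, and consider a period wedge for it. After shrinking $A$, the functions $W_b$ stay bounded in $L^1_{loc}(A)$, and $W_b\,da\to\tilde\nu^x$ weakly, as $b\to0$ in $\Gamma$.
\end{proposition}

\begin{proof}
We introduce holomorphic coordinates in which the spheres around $x$ become flat. Let $q(\sigma)$, with $\sigma\in\R^{2\xi-1}$ near $0$, parametrize a real-analytic hypersurface of $\Q_x$ which passes through $q_{F_0,x}$ and is transverse to the orbit of the circle. Let $a(\sigma)+ib(\sigma)$ be the periods, and put
\[
\kappa(\sigma,w)=a(\sigma)\cos w+b(\sigma)\sin w .
\]
For real $\theta$, the vector $\kappa(\sigma,\theta)$ is the real part of the periods $z=e^{-i\theta}(a(\sigma)+ib(\sigma))$ of $e^{-2i\theta}q(\sigma)$. By (P3), $\kappa$ is a real-analytic local diffeomorphism of $\R^{2\xi}$ at $0$. It extends to a local biholomorphism of $\C^{2\xi}$. We have $\kappa(\sigma,\theta+i\eta)=\cosh\eta\,\re z+i\sinh\eta\,\im z$. So \eqref{eq:ray} gives
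\begin{equation}\label{eq:flat}
\Psi(\kappa(\sigma,\theta+i\eta))=R_{F,x}(t),\qquad F=F_{\kappa(\sigma,\theta)},\quad e^{-2t}=\tanh\eta .
\end{equation}

Let $e=(0,\dots,0,1)$. Then $D\kappa(0)e=b_0\in\operatorname{int}\Gamma$, and
\begin{equation}\label{eq:taylor}
\kappa(a'+ib')=\kappa(a')+iD\kappa(a')b'+O(|b'|^2).
\end{equation}
Take a small neighborhood $A'$ of $0$, a narrow closed cone $\Gamma'$ around $e$, and a small $\rho$. Then $\kappa$ maps $A'+i\Gamma'_\rho$ into $A+i\operatorname{int}\Gamma$, with $|\im\kappa(a'+ib')|\asymp|b'|$.

The functions $W'_{b'}=V\circ\Psi\circ\kappa(\,\cdot+ib')$ satisfy the hypotheses of Lemma \ref{lem:wedge}. Condition (i) follows from Lemma \ref{lem:hyp}. Condition (ii) follows from Lemma \ref{lem:BT}, since Lebesgue measure on $\R^{2\xi}+ib'$ is a constant multiple of the Monge--Amp\`ere measure of $\sum_k|\im z_k-b'_k|$. Condition (iii) holds along $b'=\eta e$, by \eqref{eq:flat} and Corollary \ref{cor:growth}.

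Hence $W'_{b'}da'$ converges, with locally bounded mass, to a measure $\lambda'$. By \eqref{eq:flat}, $\kappa_*(|\det D\kappa|\lambda')=\tilde\nu^x$.

We now return to the period coordinates. For a continuous function $\chi\ge0$ supported near $(a_0,b_0)$, let
\[
I_\epsilon=\iint\chi(a,b)\,W_{\epsilon b}(a)\,da\,db .
\]
Substitute $a+i\epsilon b=\kappa(a'+i\epsilon b')$. By \eqref{eq:taylor}, as $\epsilon\to0$, the pair $(a,b)$ converges uniformly to $(\kappa(a'),D\kappa(a')b')$. The Jacobian converges uniformly to $|\det D\kappa(a')|^2$. Therefore
\begin{align*}
\lim_{\epsilon\to0}I_\epsilon&=\iint\chi(\kappa(a'),D\kappa(a')b')\,|\det D\kappa(a')|^2\,db'\,d\lambda'(a')\\
&=\iint\chi(a,b)\,db\,d\tilde\nu^x(a).
\end{align*}
The same substitution shows that the integrals with $W^+$ in place of $W$ are bounded. So (iii) holds for $W$ on a neighborhood of $a_0$. By Lemmas \ref{lem:hyp} and \ref{lem:wedge}, $W_b\,da$ converges there, with locally bounded mass, to a measure $\lambda$. Then $I_\epsilon\to\iint\chi\,db\,d\lambda$. Thus $\lambda=\tilde\nu^x$ near $a_0$.
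\end{proof}

\subsection{Change of the base point}
\begin{proposition}\label{prop:base}
For $x,y\in\T$, the measures $\tilde\nu^x$ and $\tilde\nu^y$ agree off $Z_x\cup Z_y$.
\end{proposition}

\begin{proof}
Fix $F_0\ne0$. For $H$ transverse to $F_0$, let $\lambda_H$ be the germ at $F_0$ of the weak limit
\[
\lim_{\epsilon\to0}V(X(F,\epsilon H))\,d\Th(F),
\]
when this limit exists near $F_0$. If $q(F_0,H)$ is generic, Proposition \ref{prop:generic} shows that it exists, with bounded mass, and that $\lambda_H$ is the germ of $\tilde\nu^{X(F_0,H)}$.

Let $H_0$ be any foliation transverse to $F_0$, and let $H_j\to H_0$ be essentially complete. By Proposition \ref{prop:exist}, some wedge contains $H_0$ and one of the $H_j$. Since $q(F_0,H_j)$ is generic, (iii) holds along the ray of $H_j$ after shrinking $A$. By Lemmas \ref{lem:hyp} and \ref{lem:wedge}, $\lambda_{H_0}$ exists and is equal to $\lambda_{H_j}$.

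The sequence was arbitrary. Hence $H_0$ has an open neighborhood in which every essentially complete $H$ satisfies $\lambda_H=\lambda_{H_0}$. Applying the previous paragraph at the other points of this neighborhood, we see that $H\mapsto\lambda_H$ is locally constant. The set of foliations transverse to $F_0$ is connected, so $\lambda_H$ is independent of $H$.

If $F_0\notin Z_x\cup Z_y$, take $H=h(q_{F_0,x})$ and $H=h(q_{F_0,y})$. We conclude that $\tilde\nu^x$ and $\tilde\nu^y$ have the same germ at $F_0$.
\end{proof}

The complements of the sets $Z_x$ form an open cover of $\MF\setminus\{0\}$. Hence there is a homogeneous Radon measure $\tilde\nu_V$ which agrees with $\tilde\nu^x$ off $Z_x$, for every $x$. We define $\nu_V$ to be its cone measure at $x_0$.

\begin{proof}[Proof of Theorem \ref{thm:S}(2)]
Let $N\subset\PMF$ have zero $(2\xi-2)$-dimensional Hausdorff measure. By a countable covering, we may assume that $N$ is disjoint from some $Z_y$. By (P2) and (P3), the map $\Pi_y$ is locally Lipschitz off $Z_y$, and $\bar\mu_y$ is absolutely continuous with respect to Lebesgue measure on $\mathbf P_y$. The real dimension of $\mathbf P_y$ is $2\xi-2$, so $\bar\mu_y(\Pi_y(N))=0$. By \eqref{eq:null}, $|\nu^y|(N)=0$. Hence $|\nu_V|(N)=0$, by \eqref{eq:cone}.
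\end{proof}

\subsection{Proof of Theorems \ref{thm:G} and \ref{thm:H}}
Fix $x$. The set $Z_x$ has dimension at most $2\xi-3$, so $|\nu_V|(Z_x)=0$ by Theorem \ref{thm:S}(2). We also have $|\nu^x|(Z_x)=0$ by \eqref{eq:null}. Thus $\tilde\nu^x=\tilde\nu_V$ on all of $\MF\setminus\{0\}$, and \eqref{eq:cone} gives
\begin{equation}\label{eq:conformal}
\nu^x=\mathbb P(x_0,x,\cdot)\,\nu_V .
\end{equation}
Together with \eqref{eq:slices}, this is \eqref{eq:limit}. In particular $M_{x,t}(V)\to P[\nu_V](x)$. Letting $r\to0$ in \eqref{eq:LJ}, we obtain \eqref{eq:green} from Proposition \ref{prop:sphere} and monotone convergence.

Conversely, a weakly convergent sequence of measures on $\PMF$ has bounded total variation, and $M_{x,t}(V^+)$ is nondecreasing in $t$. This gives the last assertion of Theorem \ref{thm:G}.

If $u$ is positive and pluriharmonic, then $M_{x,t}(u)=u(x)$. So $u$ has bounded means, $\nu_u\ge0$ by \eqref{eq:limit}, and $u=P[\nu_u]$ by \eqref{eq:green}. \qed

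\section{Balanced measures}\label{sec:B}
We prove Theorem \ref{thm:B}.

\subsection{Boundary measures are balanced}
Let $u$ be pluriharmonic with bounded means. Then $u=P[\nu_u]$ by \eqref{eq:green}. Each slice $\nu_q$ in \eqref{eq:slices} has total mass $u(x)$, so $\nu_u$ is balanced by \eqref{eq:conformal}. On each disk, $m_{q,t}(|u|)$ increases to the total variation of $\nu_q$. Integrating over $[q]$ gives $\sup_tM_{x,t}(|u|)=P[|\nu_u|](x)$. The assertion on positivity follows from \eqref{eq:limit} and $u=P[\nu_u]$.

\subsection{Poisson integrals of balanced measures}
Let $\nu$ be balanced, and put $u=P[\nu]$, a continuous function. It remains to show that $u$ is pluriharmonic, has bounded means, and satisfies $\nu_u=\nu$. We use Furstenberg's description of harmonic functions by averages over a maximal compact subgroup \cite{Fu}.

Let $\tilde\nu$ be the homogeneous measure whose cone measure at $x_0$ is $\nu$. Let $\mathbf m$ and $\mathbf m_0$ be the restrictions of $\tilde\nu\times\Th$ and $\Th\times\Th$ to $\Q^{gen}\subset\MF\times\MF$. In period coordinates,
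\[
d\mathbf m=d\tilde\nu(a)\,db,\qquad d\mathbf m_0=da\,db .
\]
So $\mathbf m_0$ is invariant under $G=\mathrm{SL}_2(\R)$. The measures $\mathbf m$ and $|\mathbf m|$ are invariant under the subgroup $L$ of maps $(a,b)\mapsto(ca,sa+c^{-1}b)$. Put $K=\mathrm{SO}(2)$, with Haar probability measure $dk$.

Fix a smooth volume form $dx$ on $\T$. By (P3), $(a,x)$ are local coordinates on $\Q^{gen}$. So there is a positive smooth function $J$ such that
\[
d\mathbf m_0=J\,d\Th(F)\,dx,\qquad d\mathbf m=J\,d\tilde\nu(F)\,dx .
\]
The function $J$ is $K$-invariant, because $\mathbf m_0$ and the measures $\Th$ on the fibers are. Since $\nu$ is balanced, the $K$-average of $\tilde\nu$ on $\Q_x$ is $u(x)\Th$. Therefore
\begin{equation}\label{eq:average}
\int_Kk_*\mathbf m\,dk=(u\circ\pi)\,\mathbf m_0 .
\end{equation}

For $\psi\in C_c(\Q^{gen})$ and $S\in G$, let $\Lambda(S)=\int\psi(Sq)\,d\mathbf m(q)$. This is a continuous function on the circle $G/L$. By \eqref{eq:average},
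\begin{equation}\label{eq:poisson}
\int\psi(q)\,u(\pi(S^{-1}q))\,d\mathbf m_0(q)=\int_K\Lambda(Sk)\,dk .
\end{equation}
The right-hand side is the classical Poisson integral of $\Lambda$ at the point $SK$ of the hyperbolic plane $G/K$. Letting $\psi$ concentrate at one point $q$, we see that $u$ is harmonic on the Teichm\"uller disk of each generic $q$.

These disks have a dense set of tangent lines at each $x$. Hence every $C^2$ function which touches $u$ or $-u$ from above has nonnegative Levi form at the point of contact. By the viscosity criterion for subharmonicity \cite[\S3.2]{Ho2}, the functions $u$ and $-u$ are subharmonic for every constant Hermitian metric. So $u$ is pluriharmonic.

Let $S_t=\operatorname{diag}(e^t,e^{-t})$. From \eqref{eq:average}, $|u\circ\pi|\,\mathbf m_0\le\int_Kk_*|\mathbf m|\,dk$. If $\psi\ge0$ is $K$-invariant, then $\int\psi(Sq)\,d|\mathbf m|(q)$ is independent of $S$, since $G=KL$. The computation which gave \eqref{eq:poisson} now yields
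\[
\int\psi(q)\,|u(\pi(S_tq))|\,d\mathbf m_0(q)\le\int\psi\,d|\mathbf m| .
\]
Take $\psi(q)=\chi(\pi(q))/J(q)$ on $\{\|q\|\le1\}$ and $\psi=0$ elsewhere, where $0\le\chi\in C_c(\T)$. We obtain
\[
\int\chi(x)\,M_{x,t}(|u|)\,dx\le\int\chi(x)\,P[|\nu|](x)\,dx .
\]
By monotone convergence, $u$ has bounded means.

Finally, put $S=S_t^{-1}$ in \eqref{eq:poisson} and let $t\to\infty$. For almost every $k$, the point $S_t^{-1}kL$ tends to $L$ in $G/L$. So the right-hand side tends to $\int\psi\,d\mathbf m$. By Proposition \ref{prop:generic}, the left-hand side tends to $\iint\psi\,d\tilde\nu_u(a)\,db$ when $\psi$ has small support. The charts (P2) cover $\MF\setminus\{0\}$, so $\tilde\nu=\tilde\nu_u$. \qed

\section{Boundary behavior}\label{sec:S}
\subsection{Proof of Theorem \ref{thm:S}(1)}
Fix $x$. On almost every Teichm\"uller disk through $x$, the radial limit of $V$ exists almost everywhere, and is the density of the absolutely continuous part of $\nu_q$ (cf.\ \S\ref{ss:classical}).

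The singular parts of the $\nu_q$ are carried by the measurable set of points at which the symmetric derivative of $|\nu_q|$ along the fiber is infinite. This set is $\mu_x$-null by Fubini's theorem. Hence the radial limit is the density of the absolutely continuous part of $\nu^x$ with respect to $\mu_x$. By \eqref{eq:conformal} and \eqref{eq:cone}, this density is $V^*$. \qed

\subsection{Proof of Theorem \ref{thm:S}(3)}
We first find $\gamma$ and a positive pluriharmonic function $u$ such that
\begin{equation}\label{eq:modulus}
u(x)\ge\operatorname{mod}(\mathcal A)\quad\text{for every annulus }\mathcal A\subset x\text{ with core }\gamma .
\end{equation}

Suppose $g\ge1$. Let $\gamma$ be the first $A$-curve of a canonical homology basis, and let $u=\im\tau_{11}$, where $\tau$ is the period matrix of the compactified surface. Then $u=\frac i2\int\omega_1\wedge\bar\omega_1$ for a holomorphic form $\omega_1$ with $\int_\gamma\omega_1=1$. The Cauchy--Schwarz inequality on $\mathcal A$ gives \eqref{eq:modulus}.

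Suppose $g=0$. Take any essential $\gamma$, and forget all punctures except two on each side of it. This defines a holomorphic map to $\T_{0,4}\cong\mathbb H$. There $1/\ext(\gamma)$ is a constant multiple of the imaginary part, for a suitable identification. Its pullback $u$ satisfies \eqref{eq:modulus}.

The Jenkins--Strebel differential $q_{\gamma,x_0}$ has a flat cylinder with core $\gamma$. Every nearby $q\in\Q_{x_0}$ also has such a cylinder, in some direction. Let $M(q)>0$ be its modulus. Rotate $q$ so that the cylinder is vertical, and let $F$ be the vertical foliation. Then $i(F,\gamma)=0$.

Along $R_{F,x_0}$, the modulus of the cylinder is $e^{2t}M(q)$. So $u(R_{F,x_0}(t))\ge e^{2t}M(q)$ by \eqref{eq:modulus}. By the classical Herglotz formula on the disk $\phi_q$,
\[
\nu_q(\{[F]\})=\lim_{t\to\infty}e^{-2t}u(R_{F,x_0}(t))\ge M(q)>0 .
\]
This holds for a nonempty open set of $[q]\in\mathbf P_{x_0}$, which has positive $\bar\mu_{x_0}$-measure. The assertion follows from \eqref{eq:slices}, since $\nu^{x_0}=\nu_u$. \qed

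\section{Questions}\label{sec:Q}
Theorem \ref{thm:B} leaves open whether a measure which is not balanced can have a pluriharmonic Poisson integral. For functions with bounded means, a positive answer to the following question would exclude this.

\begin{question}
Is $P$ injective on all finite signed measures on $\PMF$?
\end{question}

The proof of Theorem \ref{thm:S}(3) finds the part of the boundary measure which comes from flat cylinders.

\begin{question}
Let $u=\im\tau_{11}$. Is $\nu_u$ carried by the foliations which have a closed leaf?
\end{question}

\begin{thebibliography}{99}
\bibitem{BT} E. Bedford and B. A. Taylor, \emph{A new capacity for plurisubharmonic functions}, Acta Math. 149 (1982).
\bibitem{De1} J.-P. Demailly, \emph{Mesures de Monge--Amp\`ere et mesures pluriharmoniques}, Math. Z. 194 (1987).
\bibitem{De2} J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book, 2012.
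\bibitem{Du} D. Dumas, \emph{Skinning maps are finite-to-one}, Acta Math. 215 (2015).
\bibitem{Fu} H. Furstenberg, \emph{A Poisson formula for semi-simple Lie groups}, Ann. of Math. 77 (1963).
\bibitem{GM} F. Gardiner and H. Masur, \emph{Extremal length geometry of Teichm\"uller space}, Complex Variables Theory Appl. 16 (1991).
\bibitem{Ho1} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, Springer, 1983.
\bibitem{Ho2} L. H\"ormander, \emph{Notions of convexity}, Birkh\"auser, 1994.
\bibitem{HM} J. Hubbard and H. Masur, \emph{Quadratic differentials and foliations}, Acta Math. 142 (1979).
\bibitem{Kr} S. Krushkal, \emph{The Green function of Teichm\"uller spaces with applications}, Bull. Amer. Math. Soc. 27 (1992).
\bibitem{Ma} H. Masur, \emph{Interval exchange transformations and measured foliations}, Ann. of Math. 115 (1982).
\bibitem{M1} H. Miyachi, \emph{Pluripotential theory on Teichm\"uller space II -- Poisson integral formula}, arXiv:1810.04343.
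\bibitem{M2} H. Miyachi, \emph{Bounded pluriharmonic functions and holomorphic functions on Teichm\"uller space}, Int. Math. Res. Not. (2024), no. 22; arXiv:2312.13535.
\bibitem{M3} H. Miyachi, \emph{Bounded pluriharmonic functions and holomorphic functions on Teichm\"uller space II -- Poisson integral formula}, arXiv:2507.19930.
\bibitem{M4} H. Miyachi, \emph{Function theory, dynamics and ergodic theory via Thurston theory}, arXiv:2507.20912.
\bibitem{PH} R. Penner and J. Harer, \emph{Combinatorics of train tracks}, Princeton University Press, 1992.
\bibitem{PS} E. Poletsky and M. Stessin, \emph{Hardy and Bergman spaces on hyperconvex domains and their composition operators}, Indiana Univ. Math. J. 57 (2008); arXiv:math/0703238.
\bibitem{Ru} W. Rudin, \emph{Function theory in polydiscs}, Benjamin, 1969.
\bibitem{Ts} M. Tsuji, \emph{Potential theory in modern function theory}, Maruzen, 1959.
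\bibitem{Ve} W. Veech, \emph{Moduli spaces of quadratic differentials}, J. Analyse Math. 55 (1990).
\end{thebibliography}
\end{document}
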